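\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\pE}{\tilde{\mathrm{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Projection pursuit for mean-shift contamination\\ with unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a $d$-variate normal distribution from a sample in which a fraction $\alpha<1/2$ of the observations have arbitrarily shifted means and the common covariance is unknown. The fastest previously known estimator of the mean is quasi-polynomial in $d$. We show that projection pursuit with indices of kurtosis type recovers both the mean and the covariance, to any fixed affine invariant accuracy, in polynomial time. The required sample size is of order $d^2$ for $\alpha<1/3$, $d^4$ for $1/3<\alpha<7/15$ and $d^6$ for $7/15<\alpha<1/2$. Statistical query lower bounds match all three exponents.
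\end{abstract}

\section{Introduction}\label{sec:intro}

Mean-shift contamination describes data in which most observations come from one normal distribution and the rest differ from it only in location. An observation in $\mathbb R^d$ has the form
\begin{equation}\label{eq:model}
X=\Theta+\Sigma^{1/2}Z,\qquad \Pp(\Theta=\mu)\ge 1-\alpha,
\end{equation}
where $Z\sim\mathcal N(0,I)$ is independent of $\Theta$, the matrix $\Sigma$ is positive definite and $\alpha<1/2$. Nothing else is assumed about $\Theta$. We call $\mathcal N(\mu,\Sigma)$ the \emph{null component}, since for $d=1$ its estimation is the empirical null problem of Efron (2004). Arbitrary contamination forces an error of order $\alpha$, whereas under \eqref{eq:model} consistent estimation is possible with $\alpha$ fixed.

The univariate problem is well understood. Estimating $\mu$ to accuracy $\varepsilon$ takes $\exp\{\Theta(\varepsilon^{-2})\}$ observations, even if the variance is known (Kotekal and Gao, 2025; see also Jin and Cai, 2007). For $\Sigma=I$, Diakonikolas et al.\ (2025) gave an estimator that is polynomial in $d$. For unknown $\Sigma$, the best result we know of is the quasi-polynomial estimator of Diakonikolas et al.\ (2026), with cost $2^{\mathrm{poly}(\log d/\varepsilon)}$.\footnote{We recall this bound without having rechecked it against the text. No proof below depends on it.} This leaves open whether polynomial dependence on $d$ is possible. There are three obstacles.

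\begin{enumerate}
\item[i)] The variance contributed by the shifts can be offset by a change in $\Sigma$, so second moments need not reveal the direction in which the average is biased.
\item[ii)] The shifts may take infinitely many values and have no moments. Results for finite mixtures with a common covariance (Buhai and Steurer, 2023; Anderson et al., 2024; Bui, 2026) therefore do not apply, and higher moments may be large in every direction.
\item[iii)] Trimming restores the moments but distorts the normal noise in the retained outliers. That noise is what makes $\mu$ identifiable.
\end{enumerate}

Our starting point is the idea of Radojicic, Nordhausen and Virta (2021), who build on Pe\~na and Prieto (2001). The excess kurtosis of a projection of a homoscedastic normal mixture comes from the group means alone. They use this to recover the discriminant of two matrix-valued groups, without knowing the covariance, by optimizing kurtosis repeatedly under orthogonality constraints. We apply the same principle to a mixture with one dominant group and arbitrarily many others, and obtain the following results.

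\begin{itemize}
\item[i)] For every $\alpha<1/2$, both $\mu$ and $\Sigma$ can be estimated to affine invariant accuracy $\varepsilon$ from $O(d^r\varepsilon^{-C}+e^{C/\varepsilon^2})$ observations, in time polynomial in $d$ (Theorem~\ref{thm:main}). Here $r\in\{2,4,6\}$ is determined by $\alpha$.
\item[ii)] The exponent $r$ cannot be lowered by efficient statistical query algorithms, except possibly at $\alpha=1/3$ and $\alpha=7/15$ (Theorem~\ref{thm:sq}). With unlimited computation, order $d$ observations suffice for fixed $\varepsilon$.
\end{itemize}

The main step is an alternative for the sequential optimizers of a relaxed, truncated index. Either they span a small subspace containing all directions that the shifts affect, or their average defines a very slowly varying score that removes a fixed fraction of the outliers. Slow variation is what overcomes obstacle iii).

Several tools are borrowed. Reducing the dimension and then searching with univariate Fourier estimators is the scheme of Diakonikolas et al.\ (2025). Anderson et al.\ (2024) use sum-of-squares relaxations for dimension reduction, and Bakshi et al.\ (2024) treat dense and sparse pseudo-directions separately. Iterative filtering is due to Diakonikolas et al.\ (2019), and our initial weight resembles those of $M$-estimators of scatter (Maronna, 1976). We also use Gaussian rounding in the manner of Depersin and Lecu\'e (2022), the recursive preconditioning of Kamath et al.\ (2019), and the lower bound method of Diakonikolas, Kane and Stewart (2017).

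Section~\ref{sec:notation} fixes notation and Section~\ref{sec:index} introduces the indices. Section~\ref{sec:pursuit} shows that their optimization locates the null component. The main theorems are in Section~\ref{sec:large}, the algorithm is in Section~\ref{sec:alg}, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Appendix.

\section{Notation}\label{sec:notation}

Fix $\alpha\in(0,1/2)$, write $\beta=1-\alpha$, and set
\[
(r,\lambda)=\begin{cases}(2,\,2/3),&\alpha<1/3,\\ (4,\,8/15),&1/3\le\alpha<7/15,\\ (6,\,16/35),&7/15\le\alpha<1/2.\end{cases}
\]
In each case $\beta>\lambda$. The positive constants $C,c$ depend only on $\alpha$ and may change between occurrences. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $N$ for a standard normal variable. The empirical mean and distribution of the sample are $\E_n$ and $\Pp_n$. For a weight function $w$, we put $\E_n^wf=\E_n(wf)/\E_nw$ and define $\Pp_n^w$ accordingly.

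A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials in $v\in\mathbb R^d$ of degree at most $4r$ such that $\pE1=1$, $\pE f^2\ge0$ and $\pE\{(|v|^2-1)f\}=0$ whenever the degrees permit. It \emph{lives on} a subspace if its values do not change when $v$ is replaced by its projection onto that subspace. Evaluation at a unit vector is an example. Pseudo-expectations form a compact convex set with a semidefinite description of size $d^{O(r)}$.

We use three standard facts. First, $\pE$ satisfies the Cauchy--Schwarz inequality. Second, non-negative univariate polynomials and products of non-negative quadratic forms are sums of squares. Third, if the non-negative integers $k_i$ add up to $2k$, then $\sum_i k_ix_i^{2k}-2k\prod_ix_i^{k_i}$ is a sum of squares (Hurwitz; see Reznick, 1989). Hence, for linear forms $u,b$ in $v$ and $0\le j<2r$,
\begin{equation}\label{eq:amgm}
|\pE(u^3b)|\le\pE(u^4+b^4),\qquad |\pE(u^jb)|\le\pE(1+u^{2r}+b^{2r}).
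\end{equation}

\section{Projection indices for mean-shift mixtures}\label{sec:index}

\subsection{Indices of kurtosis type}

A projection of \eqref{eq:model} has the form $u=\theta+\sigma N$, where $\theta$ is independent of $N$ and has an atom. Suppose $u$ has been standardized. Then $\sigma<1$ means that the shifts contribute to its variance, and we want an index that detects this.

\begin{lemma}\label{lem:index}
Let $s^2=1-\sigma^2>0$ and $a\in\mathbb R$. There is a polynomial $q_0$ of degree at most $2r$ such that
\[
\E q_0(\theta+\sigma N)\ge 1\{\theta=a\}\quad\text{for every }\theta\in\mathbb R,\qquad \E q_0(N)\le\lambda.
\]
Its coefficients are at most $Cs^{-2r}$ in absolute value, and that of $u^{2r}$ is non-negative.
\end{lemma}

An atom heavier than $\lambda$ thus makes $\E q_0(u)-\E q_0(N)$ positive, whatever the other shifts are. For $r=2$, $a=0$ and standardized $u$, this difference equals $(\E u^4-3)/(9s^4)$, a multiple of the excess kurtosis. For $a\ne0$ it also involves the skewness. The number $\lambda$ is the classical bound for an atom of a distribution with $2r$ normal moments (Akhiezer, 1965).

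\subsection{Truncation}

Since $a$ and $\sigma$ are unknown and $\theta$ may have heavy tails, we use a finite family of truncated indices. Let $\mathcal Q$ consist of the polynomials $q$ of degree at most $2r$ that have integer coefficients in $[-H,H]$ and satisfy $q(u)\ge1+u^{2r}$ on $\mathbb R$.

\begin{lemma}\label{lem:trunc}
For $\delta\in(0,1/2)$ there are $H\ge1/\delta$ and $T\in[H^4,\delta^{-C}]$ with the following property. If $\sigma^2\le1-\delta$ and $\theta$ has an atom of mass at least $(\beta+\lambda)/2$, then some $q\in\mathcal Q$ satisfies
\[
\E\min\{q(\theta+\sigma N),T\}-\E q(N)\ge4 .
\]
\end{lemma}

\section{Locating the null component with projection pursuit}\label{sec:pursuit}

Throughout this section the model is \emph{normalized}, meaning that $|\mu|\le1$ and $I/2\preceq\Sigma\preceq I$. Section~\ref{sec:alg} removes this restriction.

\subsection{Slowly varying weights}

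Let $c_0$ be a sufficiently small constant depending on $\alpha$, let $\delta\le c_0$, and take $H,T$ from Lemma~\ref{lem:trunc}. Define
\[
\xi=\frac{c_0}{H^2},\quad \zeta=\frac{c_0^2}{T},\quad B=\Big(\frac8\zeta\Big)^4,\quad L=\Big\lceil\frac B{\xi^2}\Big\rceil,\quad \frac1\kappa=\Big\lceil\Big(\frac{LH}{c_0\xi\zeta}\Big)^{2r}\Big\rceil .
\]
These numbers and their inverses are bounded by a power of $1/\delta$, and $\sqrt\zeta\le\xi\le c_0\delta^2$.

Let $\mathcal W$ be the class of products of at most $2L+1$ factors $\varphi\{F(x)\}$, including the empty product. In each factor, $F$ is a sum of squares of polynomials of degree at most $r$, and $\varphi:[0,\infty)\to[0,1]$ is non-increasing with $|\varphi(s)-\varphi(t)|\le(2/\xi)|\log(s/t)|$. The results of this section are deterministic consequences of the following property of the sample.

\begin{assumption}\label{as:1}
$|\E_n(w1_A)-\E(w1_A)|\le\zeta$ for all $w\in\mathcal W$ and all intersections $A$ of at most two half-spaces.
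\end{assumption}

We call $w\in\mathcal W$ \emph{admissible} if it is $\zeta$-Lipschitz and has mean at least $1-\zeta$ under the null component. Denote by $m$ and $S$ the mean and the covariance matrix of $\Pp_n^w$. The next lemma shows that admissible weights nearly preserve the model.

\begin{lemma}\label{lem:close}
If $w$ is admissible, then $\E_nw>1/2$. Moreover, there is a distribution $\Pp^\circ$ of the form \eqref{eq:model}, with the same $\mu,\Sigma$ and with $\Pp^\circ(\Theta=\mu)\ge\beta(1-\zeta)$, such that $|\Pp_n^w(A)-\Pp^\circ(A)|\le C\zeta$ for all $A$ in Assumption~\ref{as:1}. Every unit vector $a$ satisfies
\begin{equation}\label{eq:lower}
a'Sa\ge a'\Sigma a+\E^\circ\min\{\ip{\Theta-m}a^2,1\}-C\xi,\qquad a'Sa\ge\ip{\mu-m}a^2/5 .
\end{equation}
\end{lemma}

The first weight controls the fourth moments. Put $F_0(x)=t\,\pE\ip xv^4$, where $t\ge0$ and $\pE$ maximize $\E_n\log(1+F_0)-Bt$. This objective is concave in $t\pE$. Let $w_0=1/(1+F_0)$.

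\begin{lemma}\label{lem:init}
The weight $w_0$ is $(\zeta/2)$-Lipschitz, has null mean at least $1-\zeta/2$, and satisfies $\E_n(w_0\ip Xa^4)\le B$ for all unit vectors $a$.
\end{lemma}

\subsection{Sequential optimization}\label{sec:seq}

Given an admissible $w\le w_0$, standardize by $y=S^{-1/2}(x-m)$. For $q\in\mathcal Q$, the relaxed index is
\[
J_q(\pE)=\E_n^w\min\{\pE q(\ip yv),T\}-\E q(N).
\]
It is concave in $\pE$. Starting from $U_q=\{0\}$, repeat the following step at most $1/\kappa$ times.
\begin{quote}
Maximize $J_q$ over the pseudo-expectations living on $U_q^\perp$. If there are none, or the maximum is below $2$, the sequence \emph{stops}. Otherwise add to $U_q$ the eigenvectors of the maximizer's matrix $\pE(vv')$ with eigenvalues at least $\kappa$.
\end{quote}

Suppose that the sequence for some $q$ does not stop. Let $\bar\E$ be the average of its $1/\kappa$ maximizers, and define
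\[
F_1(x)=\bar\E q(\ip yv),\qquad F_2(x)=1+\bar\E\ip yv^2 .
\]
Let $M_i$ be the unweighted sample median of $F_i$. Let $g_i$ equal $1$ where $\log(F_i/M_i)\le2\xi$, equal $0$ where $\log(F_i/M_i)\ge3\xi$, and be linear in $\log F_i$ in between.

\begin{lemma}\label{lem:filter}
The function $g=g_1g_2$ is $\zeta/(2L)$-Lipschitz, has null mean at least $1-\zeta/(2L)$, and satisfies $\E_n(wg)\le(1-1/L)\E_nw$.
\end{lemma}

In this case we replace $w$ by $wg$ and restart all sequences. If instead every sequence stops, we return $w,m,S$ and the subspace $V=S^{1/2}\sum_{q\in\mathcal Q}U_q$.

\begin{theorem}\label{thm:subspace}
Under Assumption~\ref{as:1}, the procedure started from $w_0$ returns after fewer than $L$ reweightings. The final weight is admissible, $\dim V\le\delta^{-C}$, and every unit vector $a\perp V$ satisfies
\[
\ip{\mu-m}a^2\le6\delta,\qquad|a'(S-\Sigma)a|\le2\delta,\qquad \E^\circ\min\{\ip{\Theta-m}a^2,1\}\le3\delta .
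\]
\end{theorem}

Thus the weighted mean and covariance are already accurate outside a subspace whose dimension does not depend on $d$.

\subsection{Estimation along the recovered subspace}\label{sec:complete}

Fix $\varepsilon\in(0,1/2)$, take $\delta=c\varepsilon^4$ and $\tau=C/\varepsilon$, and let $\Pi$ be the projection onto $V^\perp$. For a unit vector $e$, write $x_e=\ip Xe$ and $\Phi_e(t)=\E_n\exp\{itx_e-x_e^2/(2\tau^2)\}$. Define
\[
\hat\mu_e=\frac{\arg\Phi_e(\tau)}\tau,\qquad \hat\sigma_e^2=-\frac{2\log|\Phi_e(\tau)|}{\tau^2},\qquad \hat c_e=\frac{\Pi\,\E_n^w\{\tanh(x_e)(X-m)\}}{\E_n^w\operatorname{sech}^2(x_e)},
\]
where the argument is followed continuously from $t=0$. We need one more property of the sample, with a sufficiently large constant $C_1$ depending on $\alpha$.

\begin{assumption}\label{as:2}
$|\Pp_n(A)-\Pp(A)|\le\exp(-C_1/\varepsilon^2)$ for all half-spaces $A$.
\end{assumption}

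\begin{lemma}\label{lem:oned}
Under Assumptions~\ref{as:1} and~\ref{as:2}, the errors $|\hat\mu_e-\ip\mu e|$, $|\hat\sigma_e^2-e'\Sigma e|$ and $|\hat c_e-\Pi\Sigma e|$ are at most $\varepsilon$ for every unit vector $e$.
\end{lemma}

Take a $1/4$-net of the unit sphere of $V$. Choose a vector $\hat\mu$ and a symmetric matrix $\hat\Sigma$ with $\Pi\hat\mu=\Pi m$ and $\Pi\hat\Sigma\Pi=\Pi S\Pi$ such that, for all $e$ in the net,
\begin{equation}\label{eq:fit}
|\ip{\hat\mu}e-\hat\mu_e|\le\varepsilon,\qquad|e'\hat\Sigma e-\hat\sigma_e^2|\le\varepsilon,\qquad|\Pi\hat\Sigma e-\hat c_e|\le\varepsilon .
\end{equation}

\begin{corollary}\label{cor:norm}
This convex system is feasible, and every solution satisfies $|\hat\mu-\mu|+\|\hat\Sigma-\Sigma\|\le C\varepsilon$.
\end{corollary}

\section{Large-sample properties}\label{sec:large}

A sum of squares of degree $2r$ has order $d^{2r}$ coefficients. Nevertheless, order $d^r$ observations are enough for Assumption~\ref{as:1}.

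\begin{lemma}\label{lem:uniform}
For an i.i.d.\ sample from any distribution on $\mathbb R^d$, Assumption~\ref{as:1} holds with probability at least $0.999$ when $n\ge Cd^r\delta^{-C}$.
\end{lemma}

We now state the main result, in which the model need not be normalized. Let $S_n$ be the sample covariance matrix and $\chi=2+\|\Sigma^{-1/2}S_n\Sigma^{-1/2}\|$.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be i.i.d.\ from \eqref{eq:model}, let $\varepsilon\in(0,1/2)$, and assume that
\[
n\ge C\big(d^r\varepsilon^{-C}+e^{C/\varepsilon^2}\big).
\]
With probability at least $0.99$, the algorithm of Section~\ref{sec:alg} returns estimates with
\[
|\Sigma^{-1/2}(\hat\mu-\mu)|\le\varepsilon,\qquad\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I\|\le\varepsilon,
\]
in time $(n\log\chi)^C\exp(\varepsilon^{-C})$. The algorithm needs to know only $\alpha$ and $\varepsilon$.
\end{theorem}

The factor $\log\chi$ measures the numerical range of the input. The term $e^{C/\varepsilon^2}$ in the sample size is necessary, up to the constant, by the univariate lower bound quoted in Section~\ref{sec:intro}.

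Taking $V=\mathbb R^d$ in Section~\ref{sec:complete} skips the pursuit and requires only Assumption~\ref{as:2}. Hence $de^{C/\varepsilon^2}$ observations suffice if exponential time is allowed. Our last result gives evidence that efficient estimators cannot avoid the larger exponent. A statistical query algorithm with tolerance $\tau_0$ sees the data distribution only through expectations of functions $\phi:\mathbb R^d\to[-1,1]$ of its choice, each with an error of at most $\tau_0$. This corresponds to a sample size of $\tau_0^{-2}$.

\begin{theorem}\label{thm:sq}
Let $\alpha\notin\{1/3,7/15\}$. There is $\varepsilon_0>0$ such that the following holds for every $\eta>0$ and all large $d$. Suppose that a statistical query algorithm achieves $|\hat\mu-\mu|\le\varepsilon_0$ with probability at least $2/3$ in every normalized model. Then it has tolerance below $d^{-r/2+\eta}$, or it makes $\exp(d^{\Omega(1)})$ queries.
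\end{theorem}

\section{Algorithm}\label{sec:alg}

It remains to normalize the data. Draw $G_1,\dots,G_n$ independently from $\mathcal N(0,I)$, once and for all. For a vector $z$ and a positive definite matrix $R$, the routine $\mathrm{Fit}(z,R,\varepsilon)$ has four steps.
\begin{enumerate}
\item Form $\tilde X_i=\{R^{-1/2}(X_i-z)+G_i\}/\sqrt2$.
\item Compute $w_0$ from the $\tilde X_i$ and run the procedure of Section~\ref{sec:seq}.
\item Solve \eqref{eq:fit} with $c\varepsilon$ in place of $\varepsilon$, obtaining $\tilde\mu$ and $\tilde\Sigma$.
\item Return $\hat\mu=z+\sqrt2R^{1/2}\tilde\mu$ and $\hat\Sigma=R^{1/2}(2\tilde\Sigma-I)R^{1/2}$.
\end{enumerate}
The full algor ithm is as follows.
\begin{enumerate}
\item[a)] Let $z$ be the sample mean and $R=16S_n$.
\item[b)] Compute $(\hat\mu,\hat\Sigma)=\mathrm{Fit}(z,R,1/12)$ and $R_+=\hat\Sigma+R/6$.
\item[c)] If $R_+\succeq R/2$, return $\mathrm{Fit}(z,R,\varepsilon/4)$. Otherwise set $(z,R)\leftarrow(\hat\mu,R_+)$ and go to b).
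\end{enumerate}

As is customary, we count operations on real numbers and write the convex programs as if they were solved exactly. Approximate solutions suffice. The threshold $2$ for $J_q$ could be anywhere in $(1,3)$. From $F_0$ we need only $t\le1/B$ and the moment bound of Lemma~\ref{lem:init} up to a constant factor. That bound holds for all pseudo-expectations in place of $a$, and in this form it is a convex constraint on $t\pE$ with a semidefinite separation oracle.

\section{Discussion}\label{sec:disc}

In the two-group model of Radojicic et al.\ (2021), kurtosis is uninformative at two exceptional mixing proportions. With arbitrary shifts the picture is a staircase. Skewness and kurtosis together detect the contamination when the null component has mass above $2/3$. Below that value the first seven moments can be made normal, and below $8/15$ the first eleven can.

Three questions remain. First, the running time contains $\exp(\varepsilon^{-C})$ with a large $C$, and we do not know whether $\exp(C/\varepsilon^2)$ is attainable, as it is for known covariance. Second, at $\alpha=1/3$ and $\alpha=7/15$ our estimator uses the larger of the two neighbouring exponents, while the lower bound gives only the smaller. Third, Theorem~\ref{thm:sq} concerns a restricted model of computation, and we have not shown that our own algorithm belongs to it. The constants are far from practical, and we report no numerical experiments.

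\appendix
\section{Proofs}

Up to the proof of Theorem~\ref{thm:subspace}, the constants $C$ multiplying error terms do not depend on $c_0$.

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Let $h_j$ be the orthonormal Hermite polynomials and $K_k(x)=\sum_{j=0}^kh_j(x)^2$. With $z=x^2$, expansion gives
\begin{align*}
K_2&=\tfrac32+\tfrac12z^2,\qquad K_4=\tfrac{15}8+\tfrac1{24}z^2\{(z-4)^2+14\},\\
K_6&=\tfrac{35}{16}+\tfrac1{720}z^2\{(z^2-12z+30)^2+21z^2-120z+675\}.
\end{align*}
Both braces are positive, so $K_r\ge1/\lambda$ everywhere. Put
\[
p(\theta)=\sum_{j=0}^rh_j(a/s)h_j(\theta/s)\big/K_r(a/s).
\]
Then $p(a)=1$ and $\E p(sN)^2=1/K_r(a/s)\le\lambda$. Since $|h_j|\le K_r$, the coefficients of $p$ are at most $Cs^{-r}$.

Convolution with $\mathcal N(0,\sigma^2)$ acts on polynomials as $\exp(\sigma^2\partial^2/2)$. Set $q_0=\exp(-\sigma^2\partial^2/2)p^2$. Then $\E q_0(\theta+\sigma N)=p(\theta)^2$, and averaging over $\theta\sim\mathcal N(0,s^2)$ gives $\E q_0(N)\le\lambda$. The coefficient of $u^{2r}$ is the same as in $p^2$, and all coefficients are at most $Cs^{-2r}$.
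\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Take $q_0$ from Lemma~\ref{lem:index}, with $a$ the location of the atom. Choose a constant $k$ with
\[
k(\beta-\lambda)/2\ge5+(2r+4)(1+\E N^{2r}).
\]
By the coefficient bounds, there is a positive integer $A_0\le\delta^{-C}$, depending only on $\delta$ and $\alpha$, such that $kq_0+u^{2r}+A_0\ge0$ on $\mathbb R$. Round the coefficients of $kq_0$ to integers and add $A_0+(r+3)(1+u^{2r})$. The rounding error is at most $(r+1/2)(1+u^{2r})$, so the resulting $q$ satisfies
\[
2(1+u^{2r})\le q-kq_0-A_0\le(2r+4)(1+u^{2r}).
\]
Thus $q\in\mathcal Q$ for a suitable $H\le\delta^{-C}$, which we also take to exceed $1/\delta$ and $2(A_0+k)$. Let $T=CH^{4r+2}$.

Fix $\theta$. If $|\theta|\le H$, truncation lowers $\E q(\theta+\sigma N)$ by at most $\E q(\theta+\sigma N)^2/T\le1$. If $|\theta|>H$, then $q(\theta+\sigma N)\ge H$ with probability at least $1/2$. In both cases the truncated mean is at least $A_0+k1\{\theta=a\}-1$. Average over $\theta$ and subtract $\E q(N)\le A_0+k\lambda+(2r+4)(1+\E N^{2r})$.
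\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $\bar w(\theta)=\E w(\theta+\Sigma^{1/2}Z)$. Define $\Pp^\circ$ by reweighting the law of $\Theta$ with $\bar w/\E w$ and keeping the independent normal noise. As $\bar w(\mu)\ge1-\zeta$ and $w\le1$, both $\E w$ and $\Pp^\circ(\Theta=\mu)$ are at least $\beta(1-\zeta)$.

By the Gaussian Poincar\'e inequality and $\Sigma\preceq I$, the conditional variance of $w(X)$ given $\Theta$ is at most $\zeta^2$. Therefore $|\E(w1_A)-\E(w)\Pp^\circ(A)|\le\zeta$ for every Borel set $A$. Assumption~\ref{as:1} now yields $\E_nw>1/2$ and $|\Pp_n^w(A)-\Pp^\circ(A)|\le C\zeta$. Integration by parts gives the following consequence for a function $f$ of one linear form, with total variation $\mathrm{TV}(f)$:
\begin{equation}\label{eq:transfer}
|\E_n^wf-\E^\circ f|\le C\zeta\,\mathrm{TV}(f).
\end{equation}

For $\sigma\le1$, $t\ge4$ and real $\theta$, we have
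\[
\E\min\{(\theta+\sigma N)^2,t\}\ge\sigma^2+\min\{\theta^2,1\}-C/t .
\]
Indeed, for $|\theta|\le2$ truncation costs at most $\E(\theta+\sigma N)^4/t$, and for $|\theta|>2$ the left side is at least $2$. Apply \eqref{eq:transfer} to $\min\{\ip{X-m}a^2,t\}$ with $t=\zeta^{-1/2}$. Since $\sqrt\zeta\le\xi$, the first inequality in \eqref{eq:lower} follows.

For the second, assume without loss of generality that $\ip{\mu-m}a\ge0$. The half-space $\ip{X-\mu}a\ge0$ has $\Pp^\circ$-probability at least $1/4$, hence $\Pp_n^w$-probability at least $1/5$. On it, $\ip{X-m}a\ge\ip{\mu-m}a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
A maximizer exists because the objective tends to $-\infty$ as $t\to\infty$. Differentiating in the direction of evaluation at $a$ gives $\E_n(w_0\ip Xa^4)\le B$. Differentiating in the scale of $t\pE$ gives $Bt=\E_n(w_0F_0)\le1$.

Under the null component,
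\[
\E\ip Xv^4=\ip\mu v^4+6\ip\mu v^2\,v'\Sigma v+3(v'\Sigma v)^2,
\]
whose pseudo-expectation is at most $10$. As $1-w_0\le F_0$, the null mean of $1-w_0$ is at most $10/B\le\zeta/2$.

For a unit vector $e$, apply \eqref{eq:amgm} with $u=\ip xv$ and $b=B^{1/4}\ip ev$. This gives $|\partial_eF_0|\le4B^{-1/4}(F_0+1)$, and hence $|\nabla w_0|\le4B^{-1/4}=\zeta/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Write $\Gamma=\bar\E(vv')$, $\mu_y=S^{-1/2}(\mu-m)$ and $\Sigma_y=S^{-1/2}\Sigma S^{-1/2}$. By \eqref{eq:lower},
\begin{equation}\label{eq:white}
S\succeq I/4,\qquad|\mu_y|^2\le5,\qquad\Sigma_y\preceq(1+C\xi)I .
\end{equation}

\emph{Step 1: the average is spread out.} Concavity gives $J_q(\bar\E)\ge2$. The matrix $\pE(vv')$ of each maximizer has trace one. Split it according to whether its eigenvalues are below $\kappa$. The small parts are at most $\kappa I$. The large parts have norm at most one and mutually orthogonal ranges, so their sum is at most $I$. Averaging gives $\Gamma\preceq2\kappa I$.

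\emph{Step 2: the scores vary slowly.} For a unit vector $e$, put $u=\ip yv$ and $b=\kappa^{-1/(2r)}\ip ev$. Then $\bar\E b^{2r}\le\kappa^{-1}e'\Gamma e\le2$. Also $F_1\ge1+\bar\E u^{2r}$, because $q-1-u^{2r}$ is a sum of squares. By \eqref{eq:amgm}, the derivative of $F_1$ with respect to $y$ in the direction $e$ satisfies
\[
\kappa^{1/(2r)}|\bar\E\{q'(u)b\}|\le CH\kappa^{1/(2r)}F_1 .
\]
Moreover, $|\nabla_yF_2|=2|\Gamma y|\le\sqrt{2\kappa}\,F_2$. Since $\|S^{-1/2}\|\le2$, both functions $\log F_i$ are $\ell$-Lipschitz in $x$, where
\[
\ell=CH\kappa^{1/(2r)}\le\xi\zeta/(4L).
\]
Each $g_i$ is therefore $\zeta/(4L)$-Lipschitz.

\emph{Step 3: the null component is retained.} The moment matrix of $\bar\E$ is positive semidefinite, so each $F_i$, like $F_0$, is a sum of squares of polynomials in $x$ of degree at most $r$. Let $f_i$ be the null mean of $\log F_i$. The null variance of $\log F_i$ is at most $\ell^2$, so by Chebyshev's inequality
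\[
\Pp(|\log F_i-f_i|\le\xi/2)\ge\beta(1-4\ell^2/\xi^2)\ge\beta-\zeta .
\]
Apply Assumption~\ref{as:1} to the two factors that decrease linearly in $\log F_i$ on $[f_i-\xi,f_i-\xi/2]$ and on $[f_i+\xi/2,f_i+\xi]$. As $\beta-2\zeta>1/2$, we get $|\log M_i-f_i|\le\xi$.

It follows that $g_i=1$ whenever $\log F_i\le f_i+\xi$. Thus the null mean of $1-g_i$ is at most $\ell^2/\xi^2\le\zeta/(4L)$. Writing $\bar F_i$ for the null mean of $F_i$, Jensen's inequality also gives
\begin{equation}\label{eq:survive}
F_i\le e^{f_i+4\xi}\le e^{4\xi}\bar F_i\qquad\text{wherever }g>0 .
\end{equation}

\emph{Step 4: a fixed mass is removed.} It suffices to show that $\Pp_n^w(g=0)\ge1/L$. Assume the contrary.

By Lemma~\ref{lem:init}, $w\le w_0$ and \eqref{eq:white}, we have $\E_n^w\ip ye^4\le CB$ for every unit vector $e$. Diagonalizing $\Gamma$ and using convexity gives $\E_n^wF_2^2\le CB$. Since $y$ is standardized, $\E_n^wF_2=2$. Hence \eqref{eq:survive} and the Cauchy--Schwarz inequality yield
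\[
2\le e^{4\xi}\bar F_2+C\sqrt{B/L}\le e^{4\xi}\bar F_2+C\xi .
\]
Put $a=\ip{\mu_y}v$ and $\sigma^2=v'\Sigma_yv$, so that $\bar F_2=1+\bar\E a^2+\bar\E\sigma^2$. As $\bar\E a^2\le10\kappa\le C\xi$, we obtain $\bar\E(1-\sigma^2)\le C\xi$.

By \eqref{eq:white}, the quadratic form $\Delta=(1+C\xi)|v|^2-\sigma^2$ lies between $0$ and $2|v|^2$. Consequently $\bar\E\Delta^2\le2\bar\E\Delta\le C\xi$, and so $\bar\E(1-\sigma^2)^2\le C\xi$.

For $j\le2r$, write
\[
\E(a+\sigma N)^j-\E N^j=aP_j+(1-\sigma^2)Q_j,
\]
where $P_j,Q_j$ are fixed polynomials in $(a,\sigma^2)$ of degree less than $2r$ in $v$. By \eqref{eq:white}, $\bar\E P_j^2+\bar\E Q_j^2\le C$. The Cauchy--Schwarz inequality for $\bar\E$ now gives
\[
|\bar F_1-\E q(N)|\le CH\sqrt\xi=C\sqrt{c_0}.
\]
Finally, $\E q(N)\le CH$ and $T/L\le c_0^2$. Together with \eqref{eq:survive}, these bounds show that
\[
J_q(\bar\E)\le e^{4\xi}\bar F_1+T/L-\E q(N)\le C\sqrt{c_0}<1,
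\]
which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
In a product of $[0,1]$-valued functions, Lipschitz constants and losses of null mass are subadditive. By Lemmas~\ref{lem:init} and~\ref{lem:filter}, the weight thus remains admissible during the first $L$ reweightings. After $L$ of them we would have $\E_nw\le(1-1/L)^L<1/2$, contrary to Lemma~\ref{lem:close}. So the procedure returns earlier.

Each optimization adds at most $1/\kappa$ vectors. Hence $\dim V\le(2H+1)^{2r+1}\kappa^{-2}\le\delta^{-C}$.

Let $a\perp V$ be a unit vector and put $v=S^{1/2}a/|S^{1/2}a|$. Then $v$ is orthogonal to every $U_q$. Under $\Pp^\circ$, the projection $\ip yv$ has the form $\theta+\sigma N$, with $\sigma^2=a'\Sigma a/a'Sa$ and an atom of mass at least $(\beta+\lambda)/2$.

Suppose that $\sigma^2\le1-\delta$ and take $q$ from Lemma~\ref{lem:trunc}. The function $\min\{q,T\}$ has total variation at most $2rT$. By \eqref{eq:transfer}, evaluation at $v$ has index at least $4-C\zeta T\ge3$. This is impossible, because the sequence for $q$ stopped.

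Therefore $a'Sa\le a'\Sigma a/(1-\delta)\le a'\Sigma a+2\delta$. All three claims now follow from \eqref{eq:lower}, since $C\xi\le\delta$ and $\Pp^\circ(\Theta=\mu)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oned}]
Put $\mu_e=\ip\mu e$, $\sigma^2=e'\Sigma e$ and $b=\tau^2/(\tau^2+\sigma^2)$. Given $\ip\Theta e=\theta$, the function averaged in $\Phi_e(t)$ has mean
\[
\sqrt b\,\exp\{-b\theta^2/(2\tau^2)+itb\theta-b\sigma^2t^2/2\}.
\]
Separating the null component, the population version of $\Phi_e(t)$ is
\[
D\exp(itb\mu_e-b\sigma^2t^2/2)\{1+\rho(t)\},
\]
where $D\in[1/4,1]$ and $|\rho(t)|\le(\alpha/\beta)e^{1/(2\tau^2)}\le1-2c$. For $t\in[0,\tau]$, the averaged function has total variation at most $C\tau^2$. By Assumption~\ref{as:2}, $\Phi_e(t)$ therefore has the same form with $|\rho(t)|\le1-c$.

In particular, $\Phi_e$ does not vanish on $[0,\tau]$, and its continuous argument is within $\pi/2-c$ of $tb\mu_e$. The argument can thus be followed on a grid of constant spacing. As $1-b\le\tau^{-2}$, the errors of $\hat\mu_e$ and $\hat\sigma_e^2$ are at most $C/\tau\le\varepsilon$.

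For $\hat c_e$, fix a unit vector $a\perp V$. Let $u=\ip{X-m}a$, and let $\psi$ clip its argument to $[-k,k]$, where $k=\delta^{-1/4}$. Since $a'Sa\le2$, we have $\E_n^w|u-\psi(u)|\le2/k$. Both $\tanh$ and $\psi$ are bounded and monotone, so Lemma~\ref{lem:close} gives
\[
|(\E_n^w-\E^\circ)\{\tanh(x_e)\psi(u)\}|\le Ck\zeta .
\]
Under $\Pp^\circ$, write $u=\theta+\gamma$ with $\theta=\ip{\Theta-m}a$ and $\gamma=\ip{\Sigma^{1/2}Z}a$. By Theorem~\ref{thm:subspace},
\[
\E^\circ|\psi(u)-\gamma|\le2k\,\E^\circ\min\{|\theta|,1\}+1/k\le C\delta^{1/4}.
\]
Gaussian integration by parts gives
\[
\E^\circ\{\tanh(x_e)\gamma\}=(a'\Sigma e)\,\E^\circ\operatorname{sech}^2(x_e).
\]
The last expectation is at least $c$, by the contribution of the null component. By \eqref{eq:transfer}, it is within $C\zeta$ of its empirical version. Combining these bounds yields $|\ip{\hat c_e}a-a'\Sigma e|\le C\delta^{1/4}\le\varepsilon$.
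\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
By Lemma~\ref{lem:oned}, the pair $\mu+\Pi(m-\mu)$ and $\Sigma+\Pi(S-\Sigma)\Pi$ is feasible. For any solution, the quantities $\ip{\hat\mu-\mu}e$, $e'(\hat\Sigma-\Sigma)e$ and $\Pi(\hat\Sigma-\Sigma)e$ have norm at most $2\varepsilon$ on the net. By the standard net bounds for linear maps and quadratic forms, they have norm at most $4\varepsilon$ on the unit sphere of $V$. Theorem~\ref{thm:subspace} bounds the remaining blocks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Write a factor of $w$ as $\varphi(F)$ with $F=\sum_ip_i^2$ and $\deg p_i\le r$. For independent standard normal variables $N_{ij}$, let
\[
F^*=\frac1k\sum_{j=1}^k\Big(\sum_iN_{ij}p_i\Big)^2 .
\]
At each fixed $x$, the variable $F^*(x)$ is distributed as $F(x)W$, where $kW$ is chi-squared with $k$ degrees of freedom. We have $\E|\log W|\le C/\sqrt k$. Making this replacement in every factor gives a random function $w^*$ whose mean is within $CL/(\xi\sqrt k)$ of $w$ at every $x$.

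Since each $\varphi$ is monotone, $w^*1_A$ is a mixture of indicators of sets of the following kind: intersections of $A$ with at most $2L+1$ sublevel sets of sums of $k$ squares. Such a set is described by at most $2L+3$ inequalities, each of degree at most two in a total of $CLkd^r$ real parameters.

A class described by $s$ inequalities of degree $D$ in $p$ parameters has Vapnik--Chervonenkis dimension at most $2p\log_2(8eDs)$ (Goldberg and Jerrum, 1995). By the uniform law of large numbers for such classes, with probability at least $0.999$ the deviations in Assumption~\ref{as:1} are at most
\[
C\sqrt{Lkd^r\log(2L)/n}+CL/(\xi\sqrt k).
\]
Take $k=\lceil(CL/(\xi\zeta))^2\rceil$ and then $n\ge Cd^r\delta^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:uniform}, and the Vapnik--Chervonenkis bound for half-spaces, to the sample $(X_i,G_i)$ in $\mathbb R^{2d}$ at both accuracy levels used by the algorithm. The sample size suffices because $de^t\le d^2+e^{2t}$ and $r\ge2$. We work on the resulting event, which has probability at least $0.99$.

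Assumptions~\ref{as:1} and~\ref{as:2} pass to affine images. They therefore hold for the $\tilde X_i$ simultaneously for all $(z,R)$, including values that depend on the data.

Call $(z,R)$ \emph{valid} if $\Sigma\preceq R$ and $(\mu-z)(\mu-z)'\preceq R$. For a valid pair, the law of $\tilde X$ is a normalized model. By Corollary~\ref{cor:norm}, $\mathrm{Fit}(z,R,\eta)$ then satisfies
\begin{equation}\label{eq:relative}
|R^{-1/2}(\hat\mu-\mu)|\le\eta,\qquad-\eta R\preceq\hat\Sigma-\Sigma\preceq\eta R .
\end{equation}

The initial pair is valid. Indeed, let $\ip{\mu-z}a\ge0$. The half-space $\ip{X-\mu}a\ge(a'\Sigma a)^{1/2}$ has probability at least $\Pp(N\ge1)/2>0.079$, and hence empirical probability at least $1/16$. This gives $16\,a'S_na\ge a'\Sigma a+\ip{\mu-z}a^2$.

With $\eta=1/12$, the bounds \eqref{eq:relative} yield
\[
\Sigma+R/12\preceq R_+\preceq\Sigma+R/4,
\]
and they show that $(\hat\mu,R_+)$ is again valid. After $j$ updates we have $R\preceq\frac43\Sigma+4^{-j}\cdot16S_n$. Once $R\preceq2\Sigma$, the stopping condition holds, so there are $O(\log\chi)$ updates.

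On stopping, $R/2\preceq R_+\preceq\Sigma+R/4$, that is, $R\preceq4\Sigma$. The claimed error bounds now follow from \eqref{eq:relative} with $\eta=\varepsilon/4$.

Each call solves $\varepsilon^{-C}$ convex programs of polynomial size and one system with $\exp(\varepsilon^{-C})$ constraints. The transformed observations have norm polynomial in $n$ and $\chi$, apart from the added normal noise. This gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
We have $K_1(0)=1$, $K_3(0)=3/2$ and $K_5(0)=15/8$. The assumption on $\alpha$ thus gives $\beta K_{r-1}(0)<1$. Choose $a\in(0,1)$ with $\beta K_{r-1}(a)<1$.

Every polynomial $p$ of degree less than $r$ satisfies $p(a)^2\le K_{r-1}(a)\E p(N)^2$. The functional $f\mapsto\E f(N)-\beta f(a)$ is therefore strictly positive on the squares of non-zero polynomials of this kind. By Gaussian quadrature (Akhiezer, 1965), it agrees up to degree $2r-1$ with a positive measure on $r$ points. Adding back the atom gives a finitely supported $\theta$ with $\Pp(\theta=a)\ge\beta$ whose first $2r-1$ moments are standard normal.

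For a unit vector $v$, let $\Pp_v$ be the model with $\Theta=\theta v/\sqrt2$ and $\Sigma=I-vv'/2$. It is normalized and has $|\mu|=a/\sqrt2$. The distribution $\Pp_0=\mathcal N(0,I)$ is a normalized model with $\mu=0$. With $\varepsilon_0=a/4$, the algorithm must distinguish $\Pp_v$ from $\Pp_0$.

In $L^2(\Pp_0)$ we have
\[
D_v:=d\Pp_v/d\Pp_0-1=\sum_{j\ge2r}b_jh_j(\ip xv),\qquad b:=\sum_jb_j^2<\infty .
\]
Hence $|\E_0(D_vD_{v'})|\le b|\ip v{v'}|^{2r}$. Fix $0<\gamma<\min\{\eta/r,1/2\}$. Random choice gives a set $\mathcal V$ of $\exp(cd^{2\gamma})$ unit vectors whose pairwise inner products are at most $d^{\gamma-1/2}$ in absolute value.

Let the tolerance be $\tau_0\ge d^{-r/2+\eta}$. Suppose that a query $\phi$ satisfies $\E_0(\phi D_v)>\tau_0$ for $k$ vectors $v\in\mathcal V$. The Cauchy--Schwarz inequality, applied to the sum of their $D_v$, gives
\[
k^2\tau_0^2\le kb+k^2b\,d^{-r+2r\gamma},
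\]
so that $k\le d^r$ for large $d$. The same holds for $-\phi$.

The answer $\E_0\phi$ is therefore valid under $\Pp_v$ for all but $2d^r$ vectors of $\mathcal V$. Suppose the algorithm makes fewer than $|\mathcal V|/(6d^r)$ queries, and draw $v$ uniformly from $\mathcal V$. Then the algorithm can be given the same answers under $\Pp_v$ and $\Pp_0$ with probability greater than $2/3$. It cannot succeed with probability $2/3$ in both cases.
\end{proof}

\end{document}
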